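\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{prob}[prop]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\FP}{FP}

\title{Renormalized determinants from a cut-off trace.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be an invertible generalized Laplacian or chiral Dirac operator on a
closed manifold, perturbed by a complex potential $V$. Dang classified the
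entire functions of $V$ that can serve as a determinant of $P+V$. They are the
zeta determinant times the exponential of a local polynomial functional, and
they are also the limits of heat regularized Fredholm determinants after
subtraction of local counterterms.

We give a simpler proof, in every dimension and for bosons and fermions at
once. Both regularizations are compared with a single cut-off trace, using the
ordinary calculus of symbols. The counterterms come from one radial integral,
and the growth and wave front bounds come from one application of Taylor's
formula. The heat regularization may use any generalized Laplacian.
\end{abstract}

\maketitle

\section{Introduction.}

Let $(M,g)$ be a closed Riemannian manifold of dimension $d$. We study
determinants of $P+V$ as functions of a smooth, not necessarily Hermitian,
potential $V$, in two situations:
\begin{itemize}
\item $P$ is an invertible generalized Laplacian, of order $p=2$ (bosons);
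\item $P$ is an invertible chiral Dirac operator, of order $p=1$ (fermions).
\end{itemize}

\subsubsection{Divergent traces and Quillen's question.}
Put $G=P^{-1}$. Up to a power, the partition function of a free field in the
background $V$ is formally
\[
\det(\Id+GV)=\exp\sum_{n\geq1}\frac{(-1)^{n-1}}{n}\Tr (GV)^n .
\]
The traces with $n\leq d/p$ diverge. Quillen \cite{Q} proposed that giving
them a meaning amounts to trivializing a determinant line bundle, with an
ambiguity described by polynomials in $V$. Dang \cite{D} turned this proposal
into a classification problem for entire functions and solved it. His solution
\cite[Theorem 3]{D} is Theorem~\ref{t:main} below.

\subsubsection{The idea of the proof.}
The proof in \cite{D} writes each divergent trace as an integral of a product
of heat kernels over $M^n$ and $n$ time variables. This integral is cut into
Hepp sectors, resolved by iterated blow-ups, and expanded with Melrose's
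pushforward theorem. The argument needs a spectral gap, which is later removed
by analytic continuation.

We treat a loop $VG\cdots VG$ as one pseudodifferential operator. It has a
single momentum $\xi$, and its trace diverges only because of finitely many
homogeneous terms of its symbol. Removing these terms for $|\xi|\geq1$ defines
the cut-off trace $\tau$. In either regularization, what has been removed is a
differential polynomial in $V$ whose integral in $|\xi|$ is explicit. Hence
\[
\boxed{\ \text{regularized trace}\;=\;\tau\;+\;\text{local functional of }V\;+\;o(1).\ }
\]
This proves the factorization formula (Section~\ref{s:zeta}) and the existence
of local counterterms (Section~\ref{s:heat}). The only further estimate is
Lemma~\ref{l:bound}. It gives the growth bound and, after commuting with
derivatives, the wave front bounds (Section~\ref{s:wf}). Uniqueness follows
from Cauchy's inequalities and a lemma on local forms.

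No result of \cite{D} is used. The facts we quote are classical; those beyond
the basic pseudodifferential calculus are stated in Section~\ref{s:prelim} or
where they are applied.

\subsection{Notations.}
We write $\cS_q$ for the Schatten classes, $S^a$ for the symbol class
$S^a_{1,0}$, and $g(x,\xi)$ for the squared length of a covector. In a chart,
$|\xi|$ is the Euclidean norm. The constant term of a Laurent series at $0$ is
$\FP_{s=0}$. For a holomorphic function $f$ of the potential, $D^nf(V)$ is its
$n$-th differential, a symmetric $n$-linear form whose Schwartz kernel is a
distribution on $M^n$. We call a distribution on $M^n$ \emph{conormal on the
diagonal} if every point $(x,\dots,x;\xi_1,\dots,\xi_n)$ of its wave front set
satisfies $\xi_1+\dots+\xi_n=0$. For $n=1$ this means that it is smooth.

\section{Preliminary material.}\label{s:prelim}

\subsection{Geometric setting.}
A \emph{generalized Laplacian} is a second order differential operator with
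principal symbol $g(x,\xi)\Id$. We do not require symmetry or positivity. Let
$P:C^\infty(E)\to C^\infty(F)$ be an invertible differential operator between
Hermitian bundles, of one of the following types.
\[
\begin{array}{|c|c|c|c|}
\hline
 & P & p & P'\\ \hline
\text{bosons} & \text{a generalized Laplacian, } E=F & 2 & \Id\\ \hline
\text{fermions} & D,\text{ with } D^*D,\ DD^* \text{ generalized Laplacians} & 1 & D^*\\ \hline
\end{array}
\]
We fix the notation
\[
\cX=C^\infty(M,\mathrm{Hom}(E,F)),\quad G=P^{-1},\quad N=[d/p],\quad
m=\max(d-2p+1,0).
\]
For $V\in\cX$, the operator $A_V=P'(P+V)$ is a generalized Laplacian. It is
invertible if and only if $P+V$ is. The operator $G$ is classical of order
$-p$, so $G\in\cS_{N+1}$.

\subsection{Gohberg--Krein's determinants.}
We recall the following from \cite[Chapter 9]{Si}. For $K\in\cS_{N+1}$, with
eigenvalues $\lambda$ repeated according to algebraic multiplicity,
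\[
\Det_{N+1}(\Id+K)=\prod_\lambda(1+\lambda)\exp\sum_{n=1}^N\frac{(-\lambda)^n}{n}.
\]
This is an entire function on $\cS_{N+1}$, bounded by
$\exp(C\|K\|_{\cS_{N+1}}^{N+1})$. It takes the same value at $K=GV$ and at
$K=VG$. Wherever $\Id+zK$ is invertible,
\begin{equation}\label{e:dlog}
\partial_z\log\Det_{N+1}(\Id+zK)=(-z)^N\Tr\big(K^{N+1}(\Id+zK)^{-1}\big).
\end{equation}
If $K$ is trace class, its Fredholm determinant is
\begin{equation}\label{e:fred}
\Det_F(\Id+K)=\exp\Big(\sum_{n=1}^N\frac{(-1)^{n-1}}{n}\Tr K^n\Big)\Det_{N+1}(\Id+K).
\end{equation}

\subsection{Local functionals.}
Let $\cO$ be the space of functionals $V\mapsto\int_M\Lambda(x,j^m_xV)$, where
the density $\Lambda$ is smooth in $x$ and is a polynomial of degree at most
$N$ in the $m$-jet of $V$. This is $\cO_{loc,N}(J^m\mathrm{Hom}(E,F))$ in
\cite{D}. Put $\cO_\eps=\cO\otimes\C[\eps^{-1/2},\log\eps]$.

In a chart, a \emph{monomial} $\mu(V)$ is a product of $n\geq0$ derivatives of
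entries of $V$. If it contains $k$ derivatives in total, its \emph{weight} is
$np+k$. For $c$ smooth and compactly supported in the chart,
\begin{equation}\label{e:weight}
\mu\text{ has weight}\leq d\quad\Longrightarrow\quad
\Big(V\mapsto\int c\,\mu(V)\,dx\Big)\in\cO .
\end{equation}
Indeed $n\leq N$. If $n\geq2$ then $k\leq d-2p\leq m$, and if $n=1$ we
integrate by parts.

\subsection{Symbols and the cut-off trace.}
Choose finitely many charts over which the bundles are trivial, a subordinate
partition of unity $\rho_\kappa\geq0$, and cut-offs $\psi_\kappa$ supported in
the charts and equal to $1$ near $\supp\rho_\kappa$. In each chart, an operator
$B$ has the matrix valued symbol
$\sigma_B(x,\xi)=e^{-ix\cdot\xi}B(\psi_\kappa e^{iy\cdot\xi})(x)$, for $x$ near
$\supp\rho_\kappa$. Given such a function $b$ in each chart, put
\[
I(b)=(2\pi)^{-d}\sum_\kappa\iint\rho_\kappa(x)\tr b(x,\xi)\,d\xi\,dx .
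\]
If $B$ has order $<-d$, it is trace class with continuous kernel, and
$\Tr B=I(\sigma_B)$.

Let $\chi$ be the indicator function of $\{|\xi|\geq1\}$. Let $B$ be classical
of integer order $a$, with $\sigma_B\sim\sum_{j\geq0}b_j$ and $b_j$ homogeneous
of degree $a-j$. Its \emph{cut-off trace} is
\[
\boxed{\ \tau(B)=I\Big(\sigma_B-\chi\sum_{j\leq a+d}b_j\Big).\ }
\]
This linear form depends on the choices above and is not a trace. It has three
immediate properties.
\begin{itemize}
\item[(T1)] If $B$ has order $<-d$, then $\tau(B)=\Tr B$.
\item[(T2)] As a function of a bundle map $W$, $\tau(WB)$ is integration
against a smooth density. This holds because $\sigma_{WB}=W\sigma_B$.
\item[(T3)] Suppose that $\rho_1=1$ on an open set $O$ and that the kernel of
$B$ is compactly supported in $O\times O$. Then $\tau([\partial_l,B])=0$ for
each coordinate derivative $\partial_l$ of the first chart. This holds because
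$\sigma_{[\partial_l,B]}=\partial_{x_l}\sigma_B$.
\end{itemize}

\subsection{Complex powers and heat operators.}
Let $A$ be a generalized Laplacian, with symbol $a_2+a_1+a_0$ in a chart. The
parametrix of $A-\lambda$ is given by
\begin{equation}\label{e:rec}
r_0=(g-\lambda)^{-1},\qquad
r_j=-r_0\sum_{\substack{i+l+|\alpha|=j\\ i<j}}\frac1{\alpha!}\,
\partial_\xi^\alpha a_{2-l}\;(-i\partial_x)^\alpha r_i .
\end{equation}
By induction, $r_j$ is a finite sum $\sum_{k\geq0}k!\,q_{jk}(g-\lambda)^{-k-1}$,
where $q_{jk}(x,\xi)$ is a homogeneous polynomial of degree $2k-j$ in $\xi$.

Only finitely many eigenvalues of $A$ lie outside any sector around $\R_+$. If
$A$ is invertible, we define $A^{-s}$ by cutting along a ray other than $\R_+$
that avoids the spectrum. We use three classical facts.
\begin{itemize}
\item[(S1)] (\cite{Se}, \cite[\S\S11--13]{Sh}.) The operators $A^{-s}$ form a
holomorphic family of classical operators of order $-2s$. The component of
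degree $-2s-j$ is
\[
\sum_k s(s+1)\cdots(s+k-1)\,q_{jk}\,g^{-s-k}.
\]
For $|\xi|\geq1$, the remainder after $J$ terms is holomorphic in $s$ with
values in $S^{-2s_0-J}$ on $\mathrm{Re}\,s>s_0$. The function
$\zeta(s)=\Tr A^{-s}$ continues meromorphically and is regular at $0$.

\item[(S2)] (\cite[\S1]{KV}, \cite[(2.1)]{Fr}.) Put
$\Det_\zeta A=e^{-\zeta'(0)}$. If $B$ is a differential operator of order at
most $1$, then $\Det_\zeta(A+zB)$ is holomorphic near $z=0$, and
\[
\partial_z\log\Det_\zeta(A+zB)\big|_{z=0}=\FP_{s=0}\Tr(BA^{-s-1}).
\]

\item[(S3)] (\cite[\S1.8]{Gi}, \cite[Chapter 7, \S13]{T}.) Whether or not $A$
is invertible, the operators $e^{-tA}$, $0<t\leq1$, form a bounded family of
pseudodifferential operators of order $0$. They tend strongly to $\Id$ on each
Sobolev space as $t\to0$. For each $J$,
\[
\sigma_{e^{-tA}}-\sum_{j<J}\sum_k t^kq_{jk}\,e^{-tg}
\quad\text{is bounded in }S^{-J}.
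\]
\end{itemize}
The textbook form of (S3) says that the kernel of the error is bounded in any
prescribed $C^l$ once $J$ is large. This gives the form above, because the
$j$-th term of the sum is bounded in $S^{-j}$.

Moving the cut changes $\zeta'(0)$ by an element of $2\pi i\mathbb Z$, so
$\Det_\zeta A$ does not depend on the cut. We put
\[
Z(V)=\Det_\zeta A_V\ \text{ if $P+V$ is invertible},\qquad Z(V)=0\ \text{ otherwise}.
\]

\section{Main Theorems.}

\subsection{The structure of zeta determinants.}
The first statement is \cite[Theorem 2]{D}.

\begin{thm}\label{t:zeta}
The function $Z$ is entire on $\cX$ and has the following properties.
\begin{itemize}
\item[(a)] There is a polynomial $Q_Z$ of degree at most $N$, continuous for
the $C^m$ norm, such that $Z(V)=e^{Q_Z(V)}\Det_{N+1}(\Id+GV)$. Moreover
$|Z(V)|\leq C\exp(C\|V\|_{C^m}^{N+1})$.
\item[(b)] Suppose that $H=(P+V)^{-1}$ exists. If $n>N$, or if
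$\bigcap_j\supp V_j=\emptyset$, then
\[
D^n\log Z(V)(V_1,\dots,V_n)=(-1)^{n-1}\sum_{\pi}
\Tr\big(V_1HV_{\pi(2)}H\cdots V_{\pi(n)}H\big),
\]
where $\pi$ runs over the permutations of $\{2,\dots,n\}$.
\item[(c)] If $P+V$ is invertible, the kernel of $D^n\log Z(V)$ is conormal on
the diagonal for every $n\geq1$.
\end{itemize}
\end{thm}

In \cite{D} the sum in (b) is written as $(n-1)!$ times one ordering. The two
agree when $n\leq2$ or when the $V_j$ are equal; in general one has to
symmetrize.

\subsection{The classification of renormalized determinants.}

\begin{prob}\label{p:prob}
Find all entire functions $\cR:\cX\to\C$ with the following properties.
\begin{enumerate}
\item $\cR(V)=0$ exactly when $P+V$ is not invertible, and $z\mapsto\cR(zV)$
then vanishes at $z=1$ with the multiplicity of the eigenvalue $-1$ of $GV$.
Moreover $|\cR(V)|\leq C\exp(C\|V\|_{C^m}^{N+1})$.
\item For $n>N$ we have
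$\partial_z^n\log\cR(zV)|_{z=0}=(-1)^{n-1}(n-1)!\,\Tr(GV)^n$.
\item For $\|V\|_{C^m}$ small, the kernel of $D^2\log\cR(V)$ is conormal on the
diagonal, and
\[
D^2\log\cR(V)(V_1,V_2)=-\Tr\big((P+V)^{-1}V_1(P+V)^{-1}V_2\big)
\]
whenever $V_1$ and $V_2$ have disjoint supports.
\item The kernel of $D\log\cR(0)$ is smooth.
\end{enumerate}
\end{prob}

This is \cite[Problem 3.2]{D} with four adjustments, without which the
classification would not hold as printed.
\begin{itemize}
\item The bosonic exponent $m=d-3$ is read as $0$ when $d\leq2$.
\item The minus sign in (3) is missing there, although it is present in
\cite[Theorem 2]{D}.
\item The multiplicity in (1) is the algebraic one, as (2) forces it to be. It
equals $\dim\ker(P+V)$, the value in \cite{D}, only when the eigenvalue is
semisimple. For $P=\Delta_g+1$ on $\C^2$-valued functions on a connected
manifold and $V=\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$,
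the two numbers are $2$ and $1$.
\item Condition (4) is a hypothesis of the locality lemma in the appendix of
\cite{D}, but is not listed in the problem. If $N\geq1$ and $\ell(V)$ is an
entry of $V(x_0)$, then $e^{\ell}Z$ satisfies (1)--(3), yet $\ell\notin\cO$.
The theorem below also describes the solutions when (4) is omitted.
\end{itemize}

\begin{thm}[Main Theorem]\label{t:main}
Let $\cR$ be an entire function on $\cX$, not identically zero. The following
are equivalent.
\begin{itemize}
\item[(i)] $\cR$ solves Problem~\ref{p:prob}.
\item[(ii)] $\cR=e^QZ$ for some $Q\in\cO$.
\item[(iii)] For every generalized Laplacian $L$ on $E$ there is
$Q_\eps\in\cO_\eps$ such that, for all $V\in\cX$,
\begin{equation}\label{e:limit}
\boxed{\ \cR(V)=\lim_{\eps\to0^+}e^{Q_\eps(V)}
\Det_F\big(\Id+e^{-2\eps L}P^{-1}V\big).\ }
\end{equation}
\item[(iv)] Formula \eqref{e:limit} holds for some $L$ and some
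$Q_\eps\in\cO_\eps$.
\end{itemize}
The entire functions satisfying only (1)--(3) are the functions $e^{\ell+Q}Z$,
where $Q\in\cO$ and $\ell$ is a $C^m$-continuous linear form ($\ell=0$ if
$N=0$).
\end{thm}

The zero function is excluded because a very divergent constant counterterm
produces it in \eqref{e:limit}. By (ii), the group $\cO/2\pi i\mathbb Z$ acts
freely and transitively on the solutions.

\subsection{Trivializations of the determinant line bundle.}
Let $\mathcal L\to\cX$ be the pull-back of Quillen's determinant line bundle by
$V\mapsto\Id+GV$, and let $\underline{\det}$ be its canonical section. As a
consequence we recover \cite[Theorem 4]{D}.

\begin{thm}\label{t:triv}
For each solution $\cR$ of Problem~\ref{p:prob} there is exactly one
holomorphic trivialization of $\mathcal L$ that maps $\underline{\det}$ to
$\cR$. It defines a flat holomorphic connection on $\mathcal L$. Any two such
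trivializations differ by a factor $e^Q$ with $Q\in\cO$.
\end{thm}

\subsection*{Relation with other works.}
The problem and the three theorems are due to Dang \cite{D}. For scalar bosons
with $d\leq4$, he gave a short commutator proof of the heat renormalization in
\cite{D2}.

Section~\ref{ss:fact} follows Friedlander \cite{Fr}, who integrated (S2) along
a ray to compare $\Det_\zeta$ with $\Det_{N+1}$. His formula is expressed with
weighted traces and residues, and does not address the $C^m$ bound, the wave
front sets or the heat cut-off. Hartmann and Lesch \cite{HL} prove such a
factorization for constant perturbations in an abstract setting.

The functional $\tau$ is a version of Hadamard's finite part, which is standard
in this subject \cite{KV,Pa}. Arnlind and Mickelsson \cite{AM} use
renormalized traces to define determinants. That different regularized traces
differ by local terms is also a known principle; see \cite{CDP}. The symbols of
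Section~\ref{s:heat} are an elementary instance of the parameter dependent
symbols of Grubb and Seeley \cite{GS}. Lemma~\ref{l:bound} is an operator form
of the Taylor subtraction familiar from perturbative renormalization. Our
contribution is to derive the whole classification from these tools.

One step needs an argument that we did not find in \cite{D}: a local functional
which is continuous for the $C^m$ norm has a density depending only on
$m$-jets. We prove this in the Appendix. The proof adapts the
deletion--contraction induction of Ardila and Postnikov \cite[\S4]{AP} from
hyperplanes to subspaces. The algebraic lemma involved is close to known facts
on closures of linear spaces in products of projective spaces \cite{Li}, and we
make no claim of priority for it.

\section{Proof of Theorem~\ref{t:zeta}.}\label{s:zeta}

\subsection{The first variation.}

\begin{prop}\label{p:var}
If $P+V$ is invertible and $W\in\cX$, then
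\[
\partial_z\log Z(V+zW)\big|_{z=0}=\tau\big(W(P+V)^{-1}\big)+\Omega(V;W).
\]
Here $\Omega(V;W)$ is a finite sum of integrals $\int c\,W_{ab}\,\mu(V)\,dx$.
The monomials $\mu$ have weight at most $d-p$, and the coefficients $c$ are
smooth, compactly supported in charts, and independent of $V$ and $W$.
\end{prop}

\begin{proof}
By (S2) and cyclicity for large $\mathrm{Re}\,s$, the left side is
$\FP_{s=0}\Tr B(s)$, where
\[
B(s)=WA_V^{-s-1}P',\qquad B(0)=W(P+V)^{-1}.
\]
For $A=A_V$, the term $a_{2-l}$ is a polynomial in the jets of $V$ of weight at
most $l$. By \eqref{e:rec}, $q_{jk}$ has weight at most $j$. By (S1) and the
composition formula, $\sigma_{B(s)}\sim\sum_jWb_j(s)$, where $b_j(s)$ is
homogeneous of degree $-p-2s-j$. Each $b_j(s)$ is a combination of monomials of
weight at most $j$, with coefficients that are entire in $s$ and smooth for
$\xi\neq0$.

For large $\mathrm{Re}\,s$, polar coordinates give
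\begin{align*}
\Tr B(s)={}&I\Big(\sigma_{B(s)}-\chi\sum_{j\leq d-p}Wb_j(s)\Big)\\
&+\sum_{j\leq d-p}\frac{(2\pi)^{-d}}{2s+p+j-d}
\sum_\kappa\int\!\!\int_{|\theta|=1}\rho_\kappa\tr\big(Wb_j(s;x,\theta)\big)\,d\theta\,dx .
\end{align*}
The first integrand has order $-d-1-2s$. So the first term is holomorphic for
$\mathrm{Re}\,s>-1/2$, and it equals $\tau(B(0))$ at $s=0$. The finite part of
the second term has the form stated for $\Omega$.
\end{proof}

\subsection{The factorization formula.}\label{ss:fact}
Define the \emph{cut-off determinant}
\[
\Theta(V)=\exp\Big(\sum_{n=1}^N\frac{(-1)^{n-1}}{n}\,\tau\big((VG)^n\big)\Big)
\Det_{N+1}(\Id+VG).
\]

\begin{prop}\label{p:fact}
We have $Z=e^{Q_0}\Theta$ on all of $\cX$, for some $Q_0\in\cO$.
\end{prop}

\begin{proof}
Put $Q_0(V)=\log Z(0)+\int_0^1\Omega(zV;V)\,dz$. This belongs to $\cO$ by
\eqref{e:weight}. Fix $V$ and let $K=VG$. Since $K$ is compact, the set of
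$z\in\C$ for which $P+zV$ is invertible has discrete complement, so it is
connected. On this set,
\[
V(P+zV)^{-1}=K(\Id+zK)^{-1}=\sum_{n=1}^N(-z)^{n-1}K^n+(-z)^NK^{N+1}(\Id+zK)^{-1}.
\]
The last operator has order $-(N+1)p<-d$. Apply $\tau$ and use (T1),
\eqref{e:dlog} and Proposition~\ref{p:var}. We find that $Z(zV)$ and
$e^{Q_0(zV)}\Theta(zV)$ have the same logarithmic derivative. They agree at
$z=0$, hence on the whole set. Both vanish on its complement.
\end{proof}

\subsection{Bounding cut-off traces.}

\begin{lemm}\label{l:bound}
Let $A_1,\dots,A_n$ be classical operators on $F$ of integer orders
$-a_j\leq-1$, and let $k=\max(d+1-\sum_ja_j,\,0)$. For all
$f_j\in C^\infty(M)$,
\[
\boxed{\ |\tau(f_1A_1\cdots f_nA_n)|\leq C\,\|f_1\|_{C^0}\prod_{j\geq2}\|f_j\|_{C^k}.\ }
\]
\end{lemm}

\begin{proof}
Let $\delta$ be the Riemannian distance. Say that an operator has \emph{gain}
$b$ if it is bounded from $L^q$ to $L^r$ whenever $0\leq1/q-1/r<b/d$. By
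Young's inequality, a kernel bounded by $c\,\delta^{b-d}$, with $0<b\leq d$,
has gain $b$, with norms $O(c)$. The kernel of an operator of order $-a<0$ is
$O(\delta^{a-d})$ if $a<d$, logarithmic at worst if $a=d$, and bounded if
$a>d$. So such an operator has gain $a$.

A product of operators whose gains add up to more than $d$, with multiplication
operators inserted, maps $L^1$ to $L^\infty$. Suppose that the product also has
order $<-d$. Its kernel is then continuous and bounded by this operator norm,
so (T1) gives
\begin{equation}\label{e:young}
|\tau(\text{product})|\leq C\,\|\text{product}\|_{L^1\to L^\infty}.
\end{equation}
This proves the lemma when $k=0$. When $n=1$ the lemma is (T2).

We now argue by induction on $n$, with $n\geq2$ and $k\geq1$. Then $a_1<d$ and
$a_1+k\leq d$. Replacing $f_1$ by $\rho_\kappa f_1$, we may work in one chart,
with $\psi=\psi_\kappa$. Let $A_1^{(\alpha)}$ be the operator with kernel
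$\psi(x)\psi(y)(y-x)^\alpha A_1(x,y)/\alpha!$. It is classical of order
$-a_1-|\alpha|$. Write
\begin{equation}\label{e:taylor}
f_1A_1f_2=\sum_{|\alpha|<k}(f_1\,\partial^\alpha f_2)\,A_1^{(\alpha)}+R .
\end{equation}
By the composition formula, $R$ has order $-a_1-k$. Its kernel is
\[
f_1(x)A_1(x,y)\Big(f_2(y)-\psi(y)\sum_{|\alpha|<k}\partial^\alpha f_2(x)\frac{(y-x)^\alpha}{\alpha!}\Big).
\]
By Taylor's formula, this is bounded by
$C\|f_1\|_{C^0}\|f_2\|_{C^k}\,\delta^{a_1+k-d}$.

Multiply \eqref{e:taylor} on the right by $A_2f_3\cdots f_nA_n$. The term
containing $R$ has order $-d-1$ and total gain $d+1$, so \eqref{e:young} bounds
it. Each other term is a product with $n-1$ functions, whose first function is
$f_1\partial^\alpha f_2$ and whose first operator is $A_1^{(\alpha)}A_2$. The
induction hypothesis applies, with $k-|\alpha|$ in place of $k$.
\end{proof}

Every $V\in\cX$ is a finite sum $\sum f_ie_i$, where the sections $e_i$ are
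fixed and the functions $f_i$ depend linearly on $V$, with
$\|f_i\|_{C^m}\leq C\|V\|_{C^m}$. Apply the lemma to the operators $e_iG$. For
$n\geq2$ we have $k\leq m$, so for every $n\geq1$
\[
|\tau(V_1G\cdots V_nG)|\leq C\prod_j\|V_j\|_{C^m}.
\]
Also $\|VG\|_{\cS_{N+1}}\leq C\|V\|_{C^0}$. With Proposition~\ref{p:fact},
these two bounds show that $\Theta$ and $Z$ are entire, and they prove
Theorem~\ref{t:zeta}(a).

\subsection{Higher differentials.}
Let $H=(P+V)^{-1}$ and $J\geq N$. For $U\in\cX$ small in $C^0$,
\[
W(P+V+U)^{-1}=\sum_{n=1}^J(-1)^{n-1}WH(UH)^{n-1}+(-1)^JWH(UH)^J(\Id+UH)^{-1}.
\]
The last operator has order $<-d$. Its trace is $O(\|U\|_{C^0}^J)$, because
$H\in\cS_{N+1}$. Since $J$ is arbitrary, Proposition~\ref{p:var} at the point
$V+U$ gives the Taylor coefficients of $U\mapsto D\log Z(V+U)(W)$. After
polarization,
\begin{equation}\label{e:Dn}
D^n\log Z(V)(V_1,\dots,V_n)=(-1)^{n-1}\sum_\pi
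\tau\big(V_1HV_{\pi(2)}H\cdots V_{\pi(n)}H\big)+\Omega_n .
\end{equation}
Here $\Omega_n$ is the $(n-1)$-st differential of $\Omega(\,\cdot\,;V_1)$ at
$V$, evaluated on $V_2,\dots,V_n$. It is a finite sum of integrals of products
of derivatives of $V_1,\dots,V_n$, with smooth coefficients.

If $n>N$, then $\Omega_n=0$ and the products in \eqref{e:Dn} have order $<-d$.
If the supports of the $V_j$ have no common point, then $\Omega_n=0$, and the
products are smoothing because every term of their symbols vanishes. In both
cases (T1) gives Theorem~\ref{t:zeta}(b).

\section{Wave front set of the kernels of $D^n\log Z$.}\label{s:wf}

We prove Theorem~\ref{t:zeta}(c) near a point $(x_0,\dots,x_0)$. Formula
\eqref{e:Dn} holds for every choice of partition of unity. Choose one with
$\rho_1=1$ on a neighborhood $O$ of $x_0$. The kernel of $\Omega_n$ is a sum of
derivatives of the delta function of the diagonal with smooth coefficients, so
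it is conormal on the diagonal.

In local frames, the localized Fourier transforms of the other terms of
\eqref{e:Dn} have the form
\[
T(\xi)=\tau(B),\qquad B=f_1A_1\cdots f_nA_n,\qquad
f_j=\phi_j\,e^{ix\cdot\xi_j},\quad\phi_j\in C_c^\infty(O),
\]
with $A_j$ classical of order $-p$. Take $\varphi\in C_c^\infty(O)$ equal to
$1$ near the supports of the $\phi_j$. Replacing each $A_j$ by
$\varphi A_j\varphi$ turns $B$ into $B\varphi$. This does not change $T$,
because $B(1-\varphi)$ is smoothing and its kernel vanishes on the diagonal. So
we may assume that the kernels of the $A_j$ are compactly supported in
$O\times O$.

Now $\tau([\partial_l,B])=0$ by (T3). By the Leibniz rule,
$-i(\xi_1+\dots+\xi_n)_l\,T(\xi)$ is therefore a sum of $2n$ expressions of the
same form as $T$. In each of them, one $\phi_j$ is replaced by
$\partial_l\phi_j$, or one $A_j$ is replaced by $[\partial_l,A_j]$, which has
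the same order. Iterating and applying Lemma~\ref{l:bound}, we get for every $r$
\[
|\xi_1+\dots+\xi_n|^r\,|T(\xi)|\leq C_r\prod_j(1+|\xi_j|)^m .
\]
So $T$ decreases rapidly in every closed cone that meets
$\{\sum\xi_j=0\}$ only at the origin. This completes the proof of
Theorem~\ref{t:zeta}. \qed

\section{Proof of Theorem~\ref{t:main}: the solutions of the problem.}

\subsection{The functions $e^QZ$ are solutions.}
By Theorem~\ref{t:zeta}, $Z$ solves Problem~\ref{p:prob}. Let $Q\in\cO$. Then
$Q$ has degree at most $N$ and $|Q(V)|\leq C(1+\|V\|_{C^m})^N$. The kernel of
$DQ(0)$ is smooth, and the kernel of $D^2Q(V)$ is supported and conormal on the
diagonal. So multiplication by $e^Q$ preserves (1)--(4), and (ii) implies (i).
Likewise, if $N\geq1$ and $\ell$ is a $C^m$-continuous linear form,
multiplication by $e^\ell$ preserves (1)--(3).

\subsection{There are no other solutions.}
Let $\cR$ satisfy (1)--(3). Let $Q=\sum_{n=0}^NQ_n$ be the Taylor polynomial of
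degree $N$ of $\log(\cR/Z)$ at $0$, with $Q_n$ homogeneous of degree $n$. Both
$\cR$ and $Z$ satisfy (2). Hence $\cR(zV)=e^{Q(zV)}Z(zV)$ for small $z$, and
therefore for all $z$. Thus $\cR=e^QZ$.

By (1), $\cR$ and $Z$ are bounded on the unit ball of the $C^m$ norm. By
Cauchy's inequalities, so are their Taylor coefficients at $0$. The Taylor
coefficients of the logarithms are polynomials in these, so each $Q_n$ is
bounded on that ball. By polarization, the associated symmetric multilinear
form $T_n$ satisfies
\begin{equation}\label{e:Cm}
|T_n(V_1,\dots,V_n)|\leq C\prod_j\|V_j\|_{C^m}.
\end{equation}

Let $\mathcal B$ be the vector space of continuous bilinear forms on $\cX$
whose kernel is supported and conormal on the diagonal. By (3), for each $V$
and all small $z$,
\[
D^2Q(zV)=\sum_{n=2}^Nn(n-1)z^{n-2}\,T_n(\cdot,\cdot,V,\dots,V)\in\mathcal B .
\]
So every coefficient of this polynomial in $z$ lies in $\mathcal B$. By
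polarization,
\begin{equation}\label{e:B}
T_n(\cdot,\cdot,V_3,\dots,V_n)\in\mathcal B\qquad\text{for all }V_3,\dots,V_n\in\cX .
\end{equation}
Lemma~\ref{l:local} of the Appendix now gives $Q_n\in\cO$ for $2\leq n\leq N$.
The constant $Q_0$ lies in $\cO$, and $\ell=Q_1$ is $C^m$-continuous. This
proves the last assertion of the theorem. If (4) also holds, then $Q_1$ has a
smooth kernel and lies in $\cO$. So (i) implies (ii).

\section{Proof of Theorem~\ref{t:main}: local renormalization.}\label{s:heat}

Fix a generalized Laplacian $L$ on $E$, and put $G_\eps=e^{-2\eps L}G$ for
$0<\eps\leq1/2$.

\subsection{The divergent terms.}

\begin{prop}\label{p:heat}
For $1\leq n\leq N$ there is $C_{n,\eps}\in\cO_\eps$ such that, for each
$V\in\cX$,
\[
\Tr(VG_\eps)^n=\tau\big((VG)^n\big)+C_{n,\eps}(V)+o(1)\qquad(\eps\to0^+).
\]
\end{prop}

\begin{proof}
Consider the functions $\eps^kb(x,\xi)e^{-c\eps g}$, with $k\in\mathbb N$, a
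constant $c\geq0$, and $b$ homogeneous of degree $a+2k$. We require $k=0$ if
$c=0$. Say that such a function has \emph{degree} $a$. On $|\xi|\geq1$ it is
bounded in $S^a$, uniformly in $\eps$. Degrees add under multiplication,
$\partial_x$ preserves the degree, and $\partial_\xi$ lowers it by one.

By (S3), the symbol of $e^{-2\eps L}$ has a uniform expansion in such
functions, as do those of $V$ and $G$. The composition formula is uniform on
bounded families. Hence $B_\eps=(VG_\eps)^n$ has a uniformly bounded symbol
and, for $|\xi|\geq1$ and every $J$,
\begin{equation}\label{e:exp}
\Big|\sigma_{B_\eps}-\sum_{j<J}\sum_k\eps^kb_{jk}\,e^{-2n\eps g}\Big|
\leq C_J|\xi|^{-np-J}.
\end{equation}
The sums are finite, and $b_{jk}$ is homogeneous of degree $2k-np-j$. In the
composition formula every $x$-derivative comes with a $\xi$-derivative. So
$b_{jk}$ is a combination of monomials of degree $n$ in $V$ with at most $j$
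derivatives, that is, of weight at most $np+j$.

By the strong convergence in (S3), $\sigma_{B_\eps}\to\sigma_{(VG)^n}$
pointwise. Letting $\eps\to0$ in \eqref{e:exp} shows that the $b_{j0}$ are the
homogeneous components of $(VG)^n$. Take $J=d-np+1$, so that the right side of
\eqref{e:exp} is integrable. By dominated convergence,
\[
\Tr B_\eps=I(\sigma_{B_\eps})=\tau\big((VG)^n\big)
+\sum_{j\leq d-np}\sum_kI\big(\chi\,\eps^kb_{jk}e^{-2n\eps g}\big)+o(1).
\]

Write $\xi=r\theta$ with $|\theta|=1$, and put $c=2n\,g(x,\theta)>0$ and
$\nu=d-np-j\geq0$. Up to $O(\eps)$, uniformly in $(x,\theta)$,
\[
\int_1^\infty\eps^kr^{2k+\nu-1}e^{-c\eps r^2}dr=
\begin{cases}
\frac12\Gamma(k+\frac\nu2)\,c^{-k-\nu/2}\,\eps^{-\nu/2}, & k\geq1,\\[3pt]
\frac12\Gamma(\frac\nu2)\,c^{-\nu/2}\,\eps^{-\nu/2}-\frac1\nu, & k=0,\ \nu>0,\\[3pt]
-\frac12(\log\eps+\log c+\gamma), & k=\nu=0,
\end{cases}
\]
where $\gamma$ is Euler's constant. The coefficients are smooth in
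$(x,\theta)$, and $b_{jk}$ has weight at most $d$. By \eqref{e:weight},
integrating over $(x,\theta)$ gives an element $C_{n,\eps}$ of $\cO_\eps$.
\end{proof}

\subsection{Every solution is obtained by subtracting local counterterms.}
Since $G\in\cS_{N+1}$ and $e^{-2\eps L}\to\Id$ strongly and boundedly, we have
$G_\eps\to G$ in $\cS_{N+1}$. Put
$C_\eps=\sum_{n\leq N}(-1)^{n-1}C_{n,\eps}/n$. Formula \eqref{e:fred} for
$K=VG_\eps$ and Proposition~\ref{p:heat} give
\begin{equation}\label{e:theta}
\lim_{\eps\to0^+}e^{-C_\eps(V)}\Det_F(\Id+G_\eps V)=\Theta(V).
\end{equation}
By Proposition~\ref{p:fact}, $Z/\Theta$ is the exponential of an element of
$\cO$. So (ii) says exactly that $\cR=e^S\Theta$ for some $S\in\cO$. In that
case \eqref{e:limit} holds with $Q_\eps=S-C_\eps$. Thus (ii) implies (iii),
which clearly implies (iv).

\subsection{Every such limit is a solution.}
Assume (iv) and put $S_\eps=Q_\eps+C_\eps\in\cO_\eps$. The set where
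$\Theta\neq0$ is open and dense, so the set where $\cR\Theta\neq0$ is open and
nonempty. For $V$ in this set, \eqref{e:limit} and \eqref{e:theta} show that
$e^{S_\eps(V)}$ tends to $\cR(V)/\Theta(V)\neq0$. As $S_\eps(V)$ is continuous
in $\eps$, it has a finite limit.

A polynomial in $\eps^{-1/2}$ and $\log\eps$ with a finite limit is constant.
So the coefficients of the nonconstant terms of $S_\eps$ vanish on a nonempty
open subset of $\cX$. They are polynomials in $V$, so they vanish identically.
Hence $S_\eps=S\in\cO$ and $\cR=e^S\Theta$, which is (ii). This completes the
proof of Theorem~\ref{t:main}. \qed

\section{Proof of Theorem~\ref{t:triv}.}

Put $K=GV$. For $t$ of finite rank, let $U_t$ be the set of $V$ for which
$\Id+K+t$ is invertible. These open sets cover $\cX$. By the definition of the
determinant line bundle, $\mathcal L$ has a holomorphic frame $e_t$ over $U_t$
with
\[
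\underline{\det}=\delta_t\,e_t,\qquad
\delta_t=\Det_F\big(\Id-(\Id+K+t)^{-1}t\big).
\]
We have $\Det_{N+1}(\Id+K)=\delta_tu_t$, where
\[
u_t=\Det_{N+1}(\Id+K+t)\,
\exp\sum_{n=1}^N\frac{(-1)^{n-1}}{n}\Tr\big((K+t)^n-K^n\big).
\]
For trace class $K$ this follows from \eqref{e:fred} and the multiplicativity
of $\Det_F$. It extends to $K\in\cS_{N+1}$ by continuity. The function $u_t$ is
holomorphic and has no zero on $U_t$.

By Theorems~\ref{t:zeta} and \ref{t:main}, $\cR=e^h\Det_{N+1}(\Id+K)$ for a
continuous polynomial $h$. The sections $e^{-h}u_t^{-1}e_t$ all equal
$\underline{\det}/\cR$ on the dense set where $P+V$ is invertible. So they glue
to a nowhere vanishing holomorphic section. This section defines the required
trivialization, which is unique by density, and declaring it parallel defines
the flat connection. The last assertion is Theorem~\ref{t:main}(ii). \qed

\section{Appendix.}

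\subsection{Local forms that are bounded in $C^m$.}

\begin{lemm}\label{l:local}
Let $2\leq n\leq N$, and let $T$ be a symmetric $n$-linear form on $\cX$
satisfying \eqref{e:Cm} and \eqref{e:B}. Then $V\mapsto T(V,\dots,V)$ belongs
to $\cO$.
\end{lemm}

\begin{proof}
By symmetry and \eqref{e:B}, $T$ vanishes whenever two arguments have disjoint
supports. Hence
\[
T(V_1,\dots,V_n)=\sum_\kappa T(\psi_\kappa V_1,\dots,\psi_\kappa V_{n-1},\rho_\kappa V_n).
\]
Expanding in frames, we are reduced to scalar forms $T'(f_1,\dots,f_n)$ in one
chart, whose kernels are compactly supported on the diagonal. A compactly
supported distribution carried by a linear subspace is a finite sum of
transversal derivatives of distributions on that subspace
\cite[Theorem 2.3.5]{Ho}. So
\[
T'(f_1,\dots,f_n)=\sum_\alpha\big\langle c_\alpha,\
\partial^{\alpha_1}f_1\cdots\partial^{\alpha_{n-1}}f_{n-1}\cdot f_n\big\rangle ,
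\]
with finitely many compactly supported distributions $c_\alpha$.

Let $Y=\{\xi\in(\R^d)^n:\sum\xi_j=0\}$, on which $\xi_1,\dots,\xi_{n-1}$ are
free coordinates. The \emph{symbol} $\sigma(x,\xi)=\sum c_\alpha(x)(i\xi)^\alpha$
is a polynomial on $Y$, and
\begin{equation}\label{e:symbol}
\langle\sigma(\cdot,\xi),\phi\rangle=
T'\big(e^{ix\cdot\xi_1},\dots,e^{ix\cdot\xi_{n-1}},\phi\,e^{ix\cdot\xi_n}\big).
\end{equation}

\emph{The coefficients are smooth.} The wave front set of a kernel in
$\mathcal B$ contains no covector of the form $(\xi,0)$ or $(0,\xi)$. Such a
kernel maps smooth functions to smooth functions \cite[Theorem 8.2.12]{Ho}. By
\eqref{e:B} and \eqref{e:symbol}, $\sigma(\cdot,\xi)$ is therefore smooth for
each $\xi$. By polynomial interpolation in $\xi$, each $c_\alpha$ is smooth.

\emph{Only $m$-jets are needed.} By \eqref{e:Cm} and \eqref{e:symbol},
\[
|\langle\sigma(\cdot,\xi),\phi\rangle|\leq C_\phi\prod_j(1+|\xi_j|)^m .
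\]
Suppose that $\eta\in Y$ has $\eta_j=0$ for all $j$ outside a set $S$. Then
$t\mapsto\langle\sigma(\cdot,\xi+t\eta),\phi\rangle$ has degree at most $m|S|$
for every $\phi$. The same therefore holds for $t\mapsto\sigma(x,\xi+t\eta)$ at
every $x$. By Lemma~\ref{l:alg} below, $\sigma(x,\cdot)$ is a linear
combination of the restrictions to $Y$ of the monomials
$\xi_1^{\beta_1}\cdots\xi_n^{\beta_n}$ with all $|\beta_j|\leq m$.

Let $k$ be the largest order $|\alpha|$ with $c_\alpha\neq0$. The monomials are
homogeneous, so the part of degree $k$ of $\sigma$ can be written as
$\sum e_\beta(x)(i\xi)^\beta$, with $|\beta|=k$ and all $|\beta_j|\leq m$. By
fixing a linear right inverse of the restriction to $Y$, we may take the
$e_\beta$ to be constant linear combinations of the $c_\alpha$. Put
\[
T''(f_1,\dots,f_n)=\sum_\beta\int e_\beta\,\partial^{\beta_1}f_1\cdots\partial^{\beta_n}f_n\,dx .
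\]
This form involves only $m$-jets, so it satisfies \eqref{e:Cm}. Integrating by
parts to free $f_n$ of derivatives shows that its symbol has the same part of
degree $k$ as $\sigma$. So $T'-T''$ has smooth coefficients, satisfies
\eqref{e:Cm}, and has order less than $k$. By induction on $k$, $T'$ is a finite
sum of forms like $T''$.
\end{proof}

\subsection{Polynomials with bounded directional degrees.}
Let $Y$ be a finite dimensional real vector space, with linear maps
$\pi_j:Y\to\R^d$ and integers $m_j\geq0$ for $1\leq j\leq n$. For
$S\subset\{1,\dots,n\}$, put
\[
Y_S=\bigcap_{j\notin S}\ker\pi_j,\qquad m(S)=\sum_{j\in S}m_j .
\]
Call a polynomial on $Y$ \emph{admissible} if it is a linear combination of
products $\prod_jh_j\circ\pi_j$, with polynomials $h_j$ of degree at most $m_j$.

\begin{lemm}\label{l:alg}
A polynomial $\sigma$ on $Y$ is admissible if and only if
\begin{equation}\label{e:star}
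\partial_\eta^{\,m(S)+1}\sigma=0\qquad\text{for all $S$ and all }\eta\in Y_S .
\end{equation}
\end{lemm}

\begin{proof}
Admissible polynomials satisfy \eqref{e:star}, since only the factors with
$j\in S$ vary in the direction $\eta$. We prove the converse by induction on
$\dim Y+\sum m_j$.

Suppose that for every $j$ either $m_j=0$ or $\pi_j=0$. Then \eqref{e:star}
with $S=\{j:m_j=0\}$ says that $\sigma$ is constant, hence admissible.

Otherwise, fix $i$ with $m_i\geq1$ and $\pi_i\neq0$. Choose a linear form
$\ell=\lambda\circ\pi_i$ which is not identically zero on any $Y_S$ on which
$\pi_i$ is not identically zero. This only excludes finitely many proper
subspaces of forms $\lambda$. The restriction of $\sigma$ to the hyperplane
$\ker\ell$ satisfies \eqref{e:star} there. By induction, it is the restriction
of an admissible polynomial $\sigma_0$. So $\sigma-\sigma_0=\ell\,\sigma_1$ for
a polynomial $\sigma_1$, and $\ell\sigma_1$ satisfies \eqref{e:star}.

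Let $m'$ be obtained from $(m_j)$ by lowering $m_i$ by one. We check that
$\sigma_1$ satisfies \eqref{e:star} for $m'$. Fix $S$.
\begin{itemize}
\item Suppose that $\pi_i=0$ on $Y_S$. Then $Y_S=Y_{S\setminus\{i\}}$, and
$\ell$ is constant in every direction $\eta\in Y_S$. So $\sigma_1$ has degree at
most $m(S\setminus\{i\})\leq m'(S)$ in these directions.
\item Suppose that $\pi_i\neq0$ on $Y_S$. Then $i\in S$, and $\ell(\eta)\neq0$
for a dense set of $\eta\in Y_S$. In these directions $\sigma_1$ has degree at
most $m(S)-1=m'(S)$. By continuity, $\partial_\eta^{\,m'(S)+1}\sigma_1=0$ for all
$\eta\in Y_S$.
\end{itemize}
By induction, $\sigma_1$ is admissible for $m'$. Therefore
$\sigma=\sigma_0+\ell\sigma_1$ is admissible.
\end{proof}

\end{document}
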